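# Completely bounded homomorphisms of Fourier algebras beyond amenability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ilie, Spronk and Daws proved that if $G$ is an amenable locally compact group, then every completely bounded homomorphism $A(G)\to B(H)$ is induced by a continuous piecewise affine map. We determine exactly which groups $G$ have this property: they are the groups with no infinite L-set. This class contains non-amenable groups, and it omits some torsion groups. For arbitrary $G$ we show that the inducing map is locally affine, so no hypothesis on $G$ is needed when $H$ is almost connected. We also extend the Cohen–Host idempotent theorem to completely bounded multipliers, and answer the question that ends Daws's paper.

## 1. Introduction

Let $G$ and $H$ be locally compact groups. The spectrum of the Fourier algebra $A(G)$ is $G$ [5]. Hence every homomorphism from $A(G)$ to the Fourier–Stieltjes algebra $B(H)$ has the form
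$$\Phi_\alpha(u)(h)=\begin{cases}u(\alpha(h)),&h\in Y,\\ 0,&h\notin Y,\end{cases}$$
for a unique open set $Y\subseteq H$ and continuous map $\alpha:Y\to G$.

A *coset* is a translate of a subgroup. A map $\beta$ on a coset is *affine* if $\beta(rs^{-1}t)=\beta(r)\beta(s)^{-1}\beta(t)$. We call an affine map *regular* if it is continuous and its domain is an open coset. Let $\Omega_o(H)$ be the Boolean algebra generated by the open cosets of $H$. As in [4], $\alpha:Y\to G$ is *continuous piecewise affine* if $Y$ is a finite disjoint union of sets in $\Omega_o(H)$, on each of which $\alpha$ is the restriction of a regular affine map.

### Previously known results

If $\alpha$ is continuous piecewise affine, then $\Phi_\alpha$ is a completely bounded homomorphism [10, Proposition 3.1]. Cohen [3] proved the converse for abelian groups. Ilie and Spronk [10] extended it to all amenable $G$, using Host's idempotent theorem [8], and Daws [4] repaired a gap in their proof. Amenability of $G$ is still the hypothesis in recent work such as [18].

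The converse fails if $G$ contains a discrete non-abelian free group [10]. Pham [14] described the contractive homomorphisms for arbitrary $G$. The completely bounded problem for non-amenable groups is raised in Spronk's survey [17, Section 4].

The problem is tied to idempotents in the algebra $M_{cb}A(G)$ of completely bounded multipliers. Those of norm one are the indicators of open cosets [6]. Beke, Goh, Hatami, Jaffe and Naylor [1] recently proved that every idempotent Schur multiplier is a finite signed sum of contractive idempotents. The summands need not be translation invariant, so this does not produce cosets. Carenini's equivariant refinement, described in [1], recovers the Cohen–Host theorem for $B(G)$.

### New results

Let $m$ be left Haar measure on $G$.

**Definition.** A set $\Lambda\subseteq G$ is an *L-set* if there is $\kappa<\infty$ such that
$$\sum_{g\in\Lambda}m(gA\cap A)\le \kappa\, m(A)\qquad\text{for every compact }A\subseteq G. \tag{1}$$
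A subset of $G$, possibly $G$ itself, is *L-finite* if it contains no infinite L-set.

For discrete groups these are the L-sets studied by Pisier [15]. The basic example is a free generating set of a free group.

**Theorem A.** *For a locally compact group $G$, the following are equivalent.*

1. *$G$ is L-finite.*
2. *For every locally compact group $H$, every completely bounded homomorphism $A(G)\to B(H)$ is induced by a continuous piecewise affine map.*
3. *Statement 2 holds for $H=\mathbb Z$.*

The next statement shows that Theorem A strictly extends both the Ilie–Spronk–Daws theorem and the counterexample in [10]. The group in part 2 was constructed by Gerasimova, Gruber, Monod and Thom [7].

**Proposition B.**

1. *Every amenable locally compact group is L-finite.*
2. *There is an infinite discrete L-finite group with property (T). So the conclusion of the Ilie–Spronk–Daws theorem does not characterise amenability.*
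3. *There is a countable torsion group which is not L-finite.*

The next theorem makes no assumption on $G$. Write $H_e$ for the identity component of $H$.

**Theorem C.** *Let $G,H$ be locally compact groups, and let $\Phi_\alpha:A(G)\to B(H)$ be a completely bounded homomorphism.*

1. *If $\alpha(Y)$ is L-finite, then $\alpha$ is continuous piecewise affine.*
2. *In all cases, every point of $H$ lies in an open coset $C$ such that either $C\cap Y=\emptyset$, or $C\subseteq Y$ and $\alpha|_C$ is affine.*
3. *If $H/H_e$ is compact, then $\alpha$ is continuous piecewise affine. If $H$ is connected and $\Phi_\alpha\ne0$, then $Y=H$ and $\alpha$ is affine.*

**Theorem D.** *If $G$ is L-finite, then every idempotent in $M_{cb}A(G)$ is the indicator of a set in $\Omega_o(G)$. For discrete $G$ the converse also holds.*

By contrast, $M_{cb}A(G)\neq B(G)$ for every non-amenable discrete group [2].

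Finally, Daws [4] leaves open whether [10, Lemma 1.3(ii)], whose proof contains the gap, is true. It is.

**Theorem E.** *Let $Y\subseteq H$ be open. Let $\alpha:Y\to G$ be continuous, and piecewise affine when $H$ is regarded as a discrete group. Then $\overline Y$ is open, and $\alpha$ extends to a continuous piecewise affine map on $\overline Y$.*

We do not give a global description of $\alpha$ outside the cases in Theorem C, and we do not treat homomorphisms that are merely bounded.

### Method

In [10], amenability is used to put the indicator of the graph of $\alpha$ into a Fourier–Stieltjes algebra, where Host's theorem applies. We instead prove a new idempotent theorem, Theorem 5.1, which needs only a weaker factorisation. Its analytic core is a random walk argument in Section 4.

The use of weakly compact, norm-separated sets follows the classical proofs of the idempotent theorem, such as [8]. The use of stabilisers and majority votes is modelled on stable group theory, especially Hrushovski and Pillay [9]. The idea of finding cosets in the Boolean algebra generated by translates of the graph comes from [3, 4]. Our proofs do not rely on the results of [1, 4, 8, 9].

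## 2. L-sets

**Lemma 2.1.**

(a) *Relatively compact subsets of $G$ are L-finite.*

(b) *Let $(g_n)$ be a sequence in an L-finite set, with repetitions allowed, and let $\delta>0$. There are $n_0$ and a compact set $A$ with*
$$m(A)<\delta\sum_{n\le n_0}m(g_nA\cap A).$$

*Proof.* Let $U$ be a compact neighbourhood of $e$.

(a) Let $\Lambda$ be a relatively compact L-set and put $A=U\cup\overline\Lambda U$. Then $gU\subseteq gA\cap A$ for $g\in\Lambda$, so $|\Lambda|\,m(U)\le\kappa\, m(A)<\infty$.

(b) If the set $\{g_n\}$ is infinite, then it is not an L-set, which gives the claim. Otherwise some $g$ occurs infinitely often, and we take $A=U\cup gU$ and $n_0$ large. ∎

Let $\lambda$ be the left regular representation of $G$. For discrete groups the next inequality is in [15].

**Lemma 2.2.** *Suppose $\Lambda$ satisfies (1). For every finitely supported family $(a_g)_{g\in\Lambda}$ of $d\times d$ matrices,*
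$$\Big\|\sum_g a_g\otimes\lambda(g)\Big\|\le\sqrt{2\kappa}\,\Big(\Big\|\sum_g a_g^*a_g\Big\|^{1/2}+\Big\|\sum_g a_ga_g^*\Big\|^{1/2}\Big).$$

*Proof.* Let $\xi,\eta\in C_c(G;\mathbb C^d)$ have $L^2$-norm one, and put $\rho_g(s)=\min(|\xi(s)|,|\eta(gs)|)$. For $r>0$, the set $A_r=\{|\xi|^2\ge r\}\cup\{|\eta|^2\ge r\}$ is compact, and $\{\rho_g^2\ge r\}\subseteq A_r\cap g^{-1}A_r$. Hence
$$\sum_{g\in\Lambda}\|\rho_g\|_2^2\le\kappa\int_0^\infty m(A_r)\,dr\le2\kappa .$$
Also
$$|\langle a_g\xi(s),\eta(gs)\rangle|\le\rho_g(s)\big(|a_g\xi(s)|+|a_g^*\eta(gs)|\big).$$
Integrate over $s$, sum over $g$, and apply the Cauchy–Schwarz inequality. ∎

## 3. Representable sets

We identify subsets of a set $I$ with points of the compact space $\{0,1\}^I$.

**Lemma 3.1.** *Let $\mathcal F\subseteq\{0,1\}^I$ have closure $X$. Suppose there are bounded families of vectors $(u_i)_{i\in I}$ and $(v_x)_{x\in\mathcal F}$ in a Hilbert space with $x(i)=\langle v_x,u_i\rangle$. Then the following hold.*

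(a) *Every non-empty subset of $X$ has an isolated point.*

(b) *There is an integer $N$ with the following property. Let $p$ be an ultrafilter on a set $P$, and let $\phi_1,\dots,\phi_r:P\to X$ have limits $x_1,\dots,x_r$ along $p$. Then there is a sequence $(c_n)$ in $P$ such that, for each $l\le r$ and $i\in I$, we have $\phi_l(c_n)(i)=x_l(i)$ for all but at most $N$ values of $n$.*

(c) *Every member of $X$ is obtained from members of $\mathcal F$ by finitely many binary unions and intersections.*

*Proof.* We may assume that $\|u_i\|\le1$, that $\|v_x\|\le\gamma$, and that the $u_i$ span a dense subspace. The set
$$\mathcal V=\{v:\|v\|\le\gamma,\ \langle v,u_i\rangle\in\{0,1\}\text{ for all }i\}$$
is weakly compact. The map $v\mapsto(\langle v,u_i\rangle)_i$ is therefore a homeomorphism of $\mathcal V$ onto a closed set containing $X$. So $v_x$ is defined for every $x\in X$, depends weakly continuously on $x$, and satisfies $\|v_x-v_y\|\ge1$ for $x\neq y$.

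(a) Let $\emptyset\ne Z\subseteq X$ and $R=\sup_{y\in Z}\|v_y\|^2$. Choose $x\in Z$ with $\|v_x\|^2>R-\frac12$. The condition $\operatorname{Re}\langle v_y,v_x\rangle>R-\frac12$ defines a neighbourhood of $x$. Any $y\in Z$ in this neighbourhood has $\|v_y-v_x\|^2<1$, so $y=x$.

(b) The vectors $z_l(c)=v_{\phi_l(c)}-v_{x_l}$ have norm at most $2\gamma$ and tend weakly to $0$ along $p$. Choose $c_1,c_2,\dots$ inductively so that
$$|\langle z_l(c_n),z_l(c_{n'})\rangle|\le2^{-n-n'}\qquad(n'<n,\ l\le r).$$
For each $l$, the Gram matrix of $(z_l(c_n))_n$ has norm at most $4\gamma^2+1$. Hence $\sum_n|\langle z_l(c_n),u_i\rangle|^2\le4\gamma^2+1$. This sum counts the $n$ with $\phi_l(c_n)(i)\neq x_l(i)$.

(c) Let $x\in X$. Apply (b) to an ultrafilter on $\mathcal F$ converging to $x$. We obtain $y_1,\dots,y_{2N+1}\in\mathcal F$ such that $x(i)$ is always the majority value among the $y_n(i)$. Thus $x=\bigcup_{|J|=N+1}\bigcap_{n\in J}y_n$. ∎

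From here to the end of Section 5, $K$ is an abstract group and $q:K\to G$ is a homomorphism into a locally compact group.

**Definition 3.2.** A set $E\subseteq K$ is *$q$-representable* if there is $\gamma<\infty$ with the following property. For every finite $F\subseteq K$ and compact $A\subseteq G$, there are a unitary representation $\pi$ of $K$ on a Hilbert space $\mathcal H$ and continuous maps $\xi,\eta:G\to\mathcal H$, with $\|\xi\|_\infty\le\gamma$ and $\|\eta\|_\infty\le1$, such that
$$1_E(k)=\big\langle\pi(k)\,\xi(q(k)^{-1}t),\,\eta(t)\big\rangle\qquad(k\in F,\ t\in A). \tag{2}$$

Let $\mathcal A(E)$ be the Boolean algebra generated by the sets $aEb$ with $a,b\in K$.

**Lemma 3.3.** *Let $E$ be $q$-representable.*

(a) *Every left translate of $E$ is $q$-representable.*

(b) *If $D\in\mathcal A(E)$, then Lemma 3.1 applies to the family of left translates of $D$, and also to the family of right translates of $D$.*

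*Proof.* (a) For $k_0^{-1}E$, take the data for $E$ on $k_0F$ and $q(k_0)A$. Then replace $\eta(t)$ by $\pi(k_0)^{-1}\eta(q(k_0)t)$.

(b) Let $F_0\subseteq K$ be finite. Applying (2) with $F=F_0F_0$ and $A=q(F_0)$ gives
$$1_E(ab)=\big\langle\pi(b)\xi(q(b)^{-1}),\ \pi(a)^{-1}\eta(q(a))\big\rangle\qquad(a,b\in F_0).$$
An ultraproduct over the sets $F_0$ gives bounded families of vectors with $1_E(ab)=\langle v_b,u_a\rangle$ for all $a,b\in K$.

The functions on $K$ with such a factorisation form a unital algebra, by taking direct sums and tensor products. This algebra is invariant under left and right translation, so it contains $1_D$. Since $1_D$ is real, the two families of vectors may be interchanged. This gives both assertions. ∎

The following lemma is our only use of complete boundedness in proving Theorem C.

**Lemma 3.4.** *Let $\Phi_\alpha:A(G)\to B(H)$ be completely bounded. Then $Y$ is closed, and the graph $\Gamma\subseteq H\times G$ of $\alpha$ is $q$-representable for $q(h,g)=g$.*

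*Proof.* The adjoint $\Phi_\alpha^*:C^*(H)^{**}\to VN(G)$ is normal and completely bounded. By the factorisation theorem for completely bounded maps [13, Theorem 8.4], its restriction to $C^*(H)$ has the form $T_2^*\pi(\cdot)T_1$. Here $\pi$ is a $*$-representation of $C^*(H)$, which we may take to be non-degenerate, and $T_1,T_2$ are bounded operators with $\|T_2\|\le1$.

By normality the formula persists on $C^*(H)^{**}$. Regarding $\pi$ as a continuous unitary representation of $H$, we get
$$T_2^*\pi(h)T_1=\begin{cases}\lambda(\alpha(h)),&h\in Y,\\0,&h\notin Y.\end{cases}$$
For a unit vector $\zeta\in L^2(G)$, the function $1_Y(h)=\|T_2^*\pi(h)T_1\zeta\|$ is continuous. So $Y$ is closed.

Put $\xi(s)=T_1\lambda(s)\zeta$ and $\eta(t)=T_2\lambda(t)\zeta$, and let $(h,g)$ act by $\pi(h)$. For $k=(h,g)$, the right side of (2) is $0$ if $h\notin Y$. If $h\in Y$, it is
$$\langle\lambda(t^{-1}\alpha(h)g^{-1}t)\zeta,\zeta\rangle,$$
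which equals $1$ when $k\in\Gamma$. Given $F$ and $A$, the set
$$\{t^{-1}\alpha(h)g^{-1}t:\ t\in A,\ (h,g)\in F\setminus\Gamma,\ h\in Y\}$$
is compact and does not contain $e$. Choose a compact neighbourhood $U$ of $e$ such that $UU^{-1}$ misses this set, and take $\zeta=m(U)^{-1/2}1_U$. Then (2) holds with $\gamma=\|T_1\|$. ∎

## 4. An identity for limits of translates

Let $K$ act on $\{0,1\}^K$ by $(b\cdot x)(k)=x(kb)$. This is a left action by homeomorphisms.

**Proposition 4.1.** *Let $E\subseteq K$ be $q$-representable and put $f=1_E$. Let $p$ be an ultrafilter on $K$ containing a set $P$ such that $q(P)$ is L-finite. Then*
$$\lim_{a\to p}\ \lim_{b\to p}\ \lim_{c\to p}\ (ab^{-1}c)\cdot f=\lim_{c\to p}\ c\cdot f .$$

*Proof.* Put $\epsilon_l=(-1)^l$, and define
$$f_0=f,\qquad f_{l+1}=\lim_{c\to p}c^{\epsilon_l}\cdot f_l .$$
We must show that $f_3=f_1$. The construction commutes with left translation of $E$. By Lemma 3.3(a), it therefore suffices to prove $f_3(e)=f_1(e)$.

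We first prove that, for all scalars $\beta_0,\dots,\beta_J$,
$$\Big|\sum_{j=0}^J\beta_j f_{2j+1}(e)\Big|\le\gamma\max_{0\le s\le1}\Big|\sum_{j=0}^J\beta_js^{2j+1}\Big|, \tag{3}$$
where $\gamma$ is as in Definition 3.2.

*Step 1: a random walk.* All translates $b\cdot f_l$ lie in the closure of $K\cdot f$. By Lemmas 3.1(b) and 3.3(b), there are an integer $N$ and a sequence $(c_n)$ in $P$ such that, for each $k\in K$ and $0\le l\le 2J$,
$$f_l(kc_n^{\epsilon_l})=f_{l+1}(k)\quad\text{for all but at most $N$ values of $n$.} \tag{4}$$
Put $g_n=q(c_n)$ and fix $\delta>0$. By Lemma 2.1(b), there are $n_0$ and a compact set $A$ such that
$$\sigma:=\sum_{n\le n_0}m(g_nA\cap A)>m(A)/\delta .$$
For $i\ge0$ and $t\in A$, put
$$I_i(t)=\{n\le n_0:\ g_n^{-\epsilon_i}t\in A\},\qquad d\mu_i(t)=\sigma^{-1}|I_i(t)|\,dm(t).$$
These depend only on the parity of $i$, and each $\mu_i$ is a probability measure on $A$. By left invariance of $m$, the map
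$$(t,n)\mapsto(g_n^{-\epsilon_i}t,\,n) \tag{5}$$
is a bijection from $\{(t,n):t\in A,\ n\in I_i(t)\}$ onto $\{(t,n):t\in A,\ n\in I_{i+1}(t)\}$ which preserves the product of $m$ and counting measure.

Define a Markov chain $(t_i,w_i)$ as follows. Let $t_0$ have law $\mu_0$, and let $w_0=e\in K$. At step $i$, choose $n$ uniformly from $I_i(t_i)$ and set
$$t_{i+1}=g_n^{-\epsilon_i}t_i,\qquad w_{i+1}=w_ic_n^{\epsilon_i}.$$
By (5), $t_i$ has law $\mu_i$. In particular $I_i(t_i)$ is almost surely non-empty. Also $t_i=q(w_i)^{-1}t_0$.

*Step 2: the walk approximates the iterated limits.* Let $r=2j+1$ with $j\le J$, and let $0\le i<r$. Then $\epsilon_{r-i-1}=\epsilon_i$. Conditioning on $(t_i,w_i)$ and using (4), we obtain
$$\mathbb P\big(f_{r-i-1}(w_{i+1})\ne f_{r-i}(w_i)\big)\le N\,\mathbb E\,\frac1{|I_i(t_i)|}\le \frac{N\,m(A)}\sigma\le N\delta .$$
Summing over $i$ gives
$$|\mathbb E f(w_{2j+1})-f_{2j+1}(e)|\le(2j+1)N\delta. \tag{6}$$

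*Step 3: the walk is governed by a contraction.* Let $F$ be the finite set of possible values of $w_0,\dots,w_{2J+1}$. Take $\pi,\xi,\eta$ satisfying (2) for $F$ and $A$. Define $Q_i:L^2(\mu_{i+1};\mathcal H)\to L^2(\mu_i;\mathcal H)$ by
$$(Q_i\phi)(t)=\frac1{|I_i(t)|}\sum_{n\in I_i(t)}\pi(c_n^{\epsilon_i})\,\phi(g_n^{-\epsilon_i}t).$$
Convexity of the squared norm and (5) show that $Q:=Q_0$ is a contraction. Moreover,
$$\langle Q_0\phi,\psi\rangle=\frac1\sigma\sum_{n\le n_0}\int_{A\cap g_nA}\langle\pi(c_n)\phi(g_n^{-1}t),\psi(t)\rangle\,dm(t)=\langle\phi,Q_1\psi\rangle,$$
so $Q_1=Q^*$. By (2) and the Markov property,
$$\mathbb E f(w_{2j+1})=\mathbb E\big\langle\pi(w_{2j+1})\xi(t_{2j+1}),\eta(t_0)\big\rangle=\big\langle(QQ^*)^jQ\,\xi,\eta\big\rangle .$$
If $Q=U|Q|$ is the polar decomposition, then $(QQ^*)^jQ=U|Q|^{2j+1}$. By functional calculus, $|\sum_j\beta_j\mathbb E f(w_{2j+1})|$ is at most the right side of (3). Now use (6) and let $\delta\to0$. This proves (3).

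*Step 4: integrality.* By (3) and the Hahn–Banach and Riesz theorems, there is a complex measure $\nu$ on $[0,1]$ with $f_{2j+1}(e)=\int s^{2j+1}d\nu(s)$ for all $j\ge0$. Let $\nu'$ be the restriction of $\nu$ to $[0,1)$. Then
$$f_{2j+1}(e)-\nu(\{1\})=\int s^{2j+1}\,d\nu'(s)\longrightarrow0 .$$
Since $f_{2j+1}(e)\in\{0,1\}$, these integrals vanish for all $j$ from some $j_0$ on. Polynomials in $s^2$ are dense in $C[0,1]$, so the measure $s^{2j_0+1}\nu'$ is zero. Hence $\nu'$ is concentrated at $0$, and the integrals vanish for every $j\ge0$. In particular $f_1(e)=f_3(e)$. ∎

## 5. An idempotent theorem

Call a coset $C\subseteq K$ *$E$-admissible* if $C\in\mathcal A(E)$ and every finite subset of $C$ lies in a left translate of $E$.

**Theorem 5.1.** *Let $E\subseteq K$ be $q$-representable. Let $S\subseteq K$ be such that $q(E\cap kS)$ is L-finite for every $k\in K$. Then there are finitely many $E$-admissible cosets $C_i$ and integers $n_i$ such that*
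$$1_E=\sum_i n_i1_{C_i}\quad\text{on }S.$$

*Proof.* Let $\mathcal C$ be the integer span of the indicators of admissible cosets. Left translates of admissible cosets are admissible, and so is a non-empty intersection of two of them. Hence $\mathcal C$ is closed under left translation and multiplication.

Let $f=1_E$, let $X$ be the closure of $K\cdot f$, and put $X_0=X\setminus\{0\}$. In this proof, "compact open set" means a compact open subset of $X_0$. For such a set $U$, put
$$[U]=\{b\in K:\ b\cdot f\in U\}.$$
This operation preserves unions, intersections and differences, and $[k\cdot U]=k[U]$. The sets $U_a=\{x\in X:x(a)=1\}$ generate the clopen subsets of $X$, and $[U_a]=a^{-1}E$. Hence $[U]\in\mathcal A(E)$ for every $U$.

Call $U$ *good* if, for every left translate $S'$ of $S$, the function $1_{[U]}$ agrees on $S'$ with some member of $\mathcal C$. Let $Z$ be the set of points of $X_0$ which have no compact open neighbourhood all of whose compact open subsets are good.

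The set $Z$ is $K$-invariant. A compact open set disjoint from $Z$ is, by compactness, a finite disjoint union of good sets, and so is good. Since $[U_e]=E$, it suffices to show that $Z$ is empty.

Suppose not. By Lemmas 3.1(a) and 3.3(b), $Z$ has an isolated point $x$. After translating, we may assume $x(e)=1$. Choose a compact open $U\subseteq U_e$ with $U\cap Z=\{x\}$. Then $[U]\subseteq E$. Let $M$ be the stabiliser of $x$ in $K$. Since $Z$ is invariant,
$$k\in M\iff k\cdot x\in U. \tag{7}$$

*Step 1: $M\in\mathcal A(E)$.* Take a net with $b_i\cdot f\to x$. By (7), $1_M(k)=\lim_i1_{[U]}(kb_i)$ for every $k$. So $M$ is in the closure of the right translates of $[U]$. Lemmas 3.1(c) and 3.3(b) give $M\in\mathcal A(E)$.

*Step 2: there is a compact open $W$ with $W\cap Z=\{x\}$ such that $[W]$ is a union of admissible cosets $Ma$.*

Let $\mathcal D$ be the closure of $\{k[U]:k\in M\}$ in $\{0,1\}^K$. The group $M$ acts on $\mathcal D$ by left translation. By Lemma 3.1(a) and compactness, $\mathcal D$ has a last non-empty Cantor–Bendixson derivative. This derivative is compact and discrete, so it is a finite set $\{D_1,\dots,D_r\}$, and it is $M$-invariant. Thus $D=D_1\cap\dots\cap D_r$ satisfies $MD=D$.

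By Lemma 3.1(c), $D$ is obtained from sets $k[U]$, $k\in M$, by finitely many binary unions and intersections. Let $W$ be the same combination of the sets $k\cdot U$. Then $[W]=D$. Each of these sets $k\cdot U$ meets $Z$ exactly in $\{x\}$, and hence so does $W$.

Every finite subset of $D_1$ lies in some $k[U]\subseteq kE$, because $D_1$ is a pointwise limit of such sets. Together with Step 1, this shows that every coset $Ma\subseteq D$ is admissible.

Now fix a left translate $S'$ of $S$.

*Step 3: there is a compact open $V$ with $x\in V\subseteq U\cap W$ such that $[V]\cap S'$ is covered by finitely many cosets $Ma$.*

Otherwise the sets $([V]\cap S')\setminus MF$, for all such $V$ and all finite $F\subseteq K$, have the finite intersection property. Let $p$ be an ultrafilter containing them. Then $\lim_{c\to p}c\cdot f=x$, the set $E\cap S'$ belongs to $p$, and no coset $Ma$ belongs to $p$. By Proposition 4.1,
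$$\lim_{a\to p}\lim_{b\to p}\,(ab^{-1})\cdot x=x .$$
Since $U$ is open, there is $a\in K$ such that $\{b:(ab^{-1})\cdot x\in U\}$ belongs to $p$. By (7) this set is $Ma$, a contradiction.

*Step 4: conclusion.* Choose a finite $F\subseteq[V]$ with $[V]\cap S'\subseteq MF$. By Step 2, $MF\subseteq[W]$ and $1_{MF}\in\mathcal C$. On $S'$ we have
$$1_{[V]}=1_{MF}1_{[V]}=1_{MF}-1_{MF}1_{[W\setminus V]}.$$
The set $W\setminus V$ misses $Z$, so it is good. Hence $1_{[V]}$ agrees on $S'$ with a member of $\mathcal C$.

Let $U'\subseteq U$ be compact open. If $x\notin U'$, then $U'$ misses $Z$ and is good. If $x\in U'$, then
$$1_{[U']}=1_{[V]}+1_{[U'\setminus V]}-1_{[V\setminus U']},$$
and both $U'\setminus V$ and $V\setminus U'$ miss $Z$. So $1_{[U']}$ agrees on $S'$ with a member of $\mathcal C$. As $S'$ was arbitrary, $U'$ is good in this case too. This contradicts $x\in Z$. ∎

## 6. From cosets to continuous affine maps

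In this section $Y\subseteq H$ is open, and $\alpha:Y\to G$ is any continuous map, with graph $\Gamma$.

**Lemma 6.1.** *Every $\Gamma$-admissible coset $C\subseteq H\times G$ is closed and is the graph of an affine map $\beta$. If $\beta$ is not regular, then $\beta^{-1}(A)$ is closed and nowhere dense in $H$ for every compact $A\subseteq G$.*

*Proof.* The graph $\Gamma$ is closed in the open set $Y\times G$. So $C$ is a finite Boolean combination of closed sets, and its boundary relative to $\overline C$ is nowhere dense in $\overline C$. Thus $C$ has non-empty interior in the coset $\overline C$. It is therefore open and closed in $\overline C$, which gives $C=\overline C$.

Any two points of $C$ lie in a translate of $\Gamma$, and translates of graphs are graphs. So $C$ is the graph of a map $\beta$. The identity $CC^{-1}C=C$ says that the domain of $\beta$ is a coset and that $\beta$ is affine.

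For compact $A$, the set $\beta^{-1}(A)$ is the projection of the closed set $C\cap(H\times A)$, and so is closed. Suppose it contains a non-empty open set. Then the domain of $\beta$ is open. On that open set $\beta$ has closed graph and takes values in $A$, so it is continuous there. An affine map that is continuous at one point is continuous. Hence $\beta$ is regular. ∎

**Proposition 6.2.** *Let $O\subseteq G$ be open. Suppose that $1_\Gamma=\sum_in_i1_{C_i}$ on $H\times O$, for finitely many $\Gamma$-admissible cosets $C_i$ and integers $n_i$.*

(a) *Near each point of $\alpha^{-1}(O)$, the map $\alpha$ agrees with a regular affine map.*

(b) *If $O=G$, then $\overline Y$ is open and $\alpha$ extends to a continuous piecewise affine map on $\overline Y$.*

*Proof.* Let $C_i$ be the graph of $\alpha_i:D_i\to G$. The set $H'=Y\cup(H\setminus\overline Y)$ is open and dense in $H$. For $\varphi\in C_c(O)$ we have
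$$\varphi\circ\alpha=\sum_in_i\,\varphi\circ\alpha_i\quad\text{on }H,$$
where each function is extended by zero.

By Lemma 6.1, the terms with $\alpha_i$ not regular vanish outside a nowhere dense set. The other terms, and the left side, are continuous on $H'$. So the identity remains true on $H'$ when the non-regular terms are deleted. Since $\varphi$ is arbitrary, we may assume from now on that every $\alpha_i$ is regular and that
$$1_\Gamma=\sum_in_i1_{C_i}\quad\text{on }H'\times O. \tag{8}$$

Each set $Z_{ij}=\{h\in D_i\cap D_j:\alpha_i(h)=\alpha_j(h)\}$ is empty or a closed coset. It is therefore open or nowhere dense. Note that $Z_{ii}=D_i$. The open sets $Z_{ij}$ generate a finite partition $\mathcal P$ of $H$ into sets from $\Omega_o(H)$. Remove the nowhere dense sets $Z_{ij}$ from $H'$ to obtain a dense open set $H''$.

Fix $P\in\mathcal P$. Each $D_i$ either contains $P$ or misses it. Among the indices with $P\subseteq D_i$, collect those with the same restriction $\alpha_i|_P$, add their coefficients, and discard the classes whose total is zero. This leaves distinct maps $\beta_1,\dots,\beta_r$ on $P$, each the restriction of a regular affine map, and non-zero integers $d_l$. By (8),
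$$1_\Gamma(h,g)=\sum_{l:\ \beta_l(h)=g}d_l\qquad(h\in P\cap H',\ g\in O). \tag{9}$$
For $h\in P\cap H''$ the points $\beta_l(h)$ are distinct. Consequently,
$$h\in P\cap H''\text{ and }\beta_l(h)\in O\quad\Longrightarrow\quad h\in Y\text{ and }\alpha(h)=\beta_l(h). \tag{10}$$

(a) Let $h_0\in P\cap\alpha^{-1}(O)$. By (9), $\beta_l(h_0)=\alpha(h_0)$ for some $l$. By (10) and the density of $H''$, we have $\alpha=\beta_l$ on $Y\cap\beta_l^{-1}(O)$. This is a neighbourhood of $h_0$.

(b) If $r=0$, then (9) shows that $P$ misses $Y$, and hence misses $\overline Y$. If $r\ge1$, then (10) shows that $P\subseteq\overline Y$ and that $\alpha=\beta_1$ on $P\cap Y$. So $\overline Y$ is a union of members of $\mathcal P$, and the corresponding maps $\beta_1$ give the extension. ∎

## 7. Proofs of the theorems

**Proof of Theorem C.** Let $K=H\times G$ and $q(h,g)=g$. By Lemma 3.4, $Y$ is closed and $\Gamma$ is $q$-representable.

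(1) Since $q(\Gamma)=\alpha(Y)$ is L-finite, Theorem 5.1 applies with $S=K$. Proposition 6.2(b) gives the result.

(2) Let $O\subseteq G$ be open and relatively compact. By Lemma 2.1(a), Theorem 5.1 applies with $S=H\times O$. Letting $O$ vary in Proposition 6.2(a), we see that $\alpha$ agrees with a regular affine map near each point of $Y$.

Let $h_0\in Y$, and let $\beta:D\to G$ be such a map at $h_0$. Put
$$B=\{h\in Y\cap D:\ \alpha=\beta\text{ on a neighbourhood of }h\}.$$
This set is open, and we claim it is closed. Let $h\in\overline B$. Then $h\in Y\cap D$, and $\alpha$ agrees near $h$ with a regular affine map $\beta'$. The set where $\beta=\beta'$ is a closed coset containing all points of $B$ near $h$. It is therefore open and contains $h$. So $h\in B$.

A clopen subset of $H$ is a union of cosets of $H_e$. By van Dantzig's theorem, applied to $H/H_e$, it is then a union of open cosets. Apply this to $B$ and to $H\setminus Y$.

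(3) Open cosets are unions of cosets of $H_e$. If $H/H_e$ is compact, finitely many of the cosets in (2) therefore cover $H$. Taking successive differences gives the required partition of $Y$. If $H$ is connected, its only open coset is $H$. ∎

**Proof of Theorem A.** Theorem C(1) gives $1\Rightarrow2$, and $2\Rightarrow3$ is trivial.

For $3\Rightarrow1$, suppose that $\{g_1,g_2,\dots\}$ is an L-set with the $g_n$ distinct. Let $z=\sum_ha_h\otimes h$ be a matrix over the group algebra of a discrete group. Applying the canonical trace entrywise to $z^*z$ and $zz^*$ gives
$$\Big\|\sum_ha_h^*a_h\Big\|\le\|z\|^2,\qquad\Big\|\sum_ha_ha_h^*\Big\|\le\|z\|^2, \tag{11}$$
for both the reduced and the full $C^*$-norm.

By (11) and Lemma 2.2, there is a completely bounded map $C^*(\mathbb Z)\to VN(G)$ which sends $n$ to $\lambda(g_n)$ for $n\ge1$, and to $0$ for $n\le0$. Its normal extension to $C^*(\mathbb Z)^{**}$ is completely bounded. The preadjoint of this extension is the homomorphism $\Phi_\alpha$, where $Y=\{1,2,\dots\}$ and $\alpha(n)=g_n$.

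Every member of $\Omega_o(\mathbb Z)$ differs from a periodic set by a finite set. So $Y\notin\Omega_o(\mathbb Z)$, and statement 3 fails. ∎

**Proof of Theorem D.** Let $G$ be L-finite and let $1_E\in M_{cb}A(G)$. By the standard characterisation of completely bounded multipliers [11], there are bounded continuous maps $\xi_0,\eta_0$ from $G$ to a Hilbert space with
$$1_E(y^{-1}x)=\langle\xi_0(x),\eta_0(y)\rangle\qquad(x,y\in G).$$
After rescaling, (2) holds with $K=G$, $q=\mathrm{id}$, $\pi$ trivial, $\xi(s)=\xi_0(s^{-1})$ and $\eta(t)=\eta_0(t^{-1})$.

By Theorem 5.1 with $S=G$, the function $1_E$ is an integer combination of indicators of cosets in $\mathcal A(E)$. These cosets are open, because $E$ is clopen. Hence $E\in\Omega_o(G)$.

Conversely, let $G$ be discrete, and let $\Lambda$ be an infinite L-set in $G$. By (11) and Lemma 2.2, $1_\Lambda$ acts as a completely bounded multiplier on $C_r^*(G)$. So $1_\Lambda\in M_{cb}A(G)$.

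Suppose $\Lambda\in\Omega_o(G)$. Then $1_\Lambda$ is a coefficient of a unitary representation, so $\Lambda$ is representable for the homomorphism onto the trivial group. Apply Proposition 4.1 to a non-principal ultrafilter $p$ containing $\Lambda$, and evaluate at $e$. We obtain an element $a$ and infinitely many $b$ such that $\{c:ab^{-1}c\in\Lambda\}\in p$.

Hence, for every $n$, there are $n$-element sets $A_1,A_2$ with $A_1A_2\subseteq\Lambda$. Taking $A=A_1\cup A_2^{-1}$ in (1) gives $n^2\le2\kappa n$, which is false for large $n$. ∎

**Proof of Theorem E.** The graph $\Gamma$ is a finite union of sets $C_i\cap(Y_i\times G)$, where $C_i$ is the graph of an affine map and $Y_i$ is a Boolean combination of cosets. So $\Gamma$ is a Boolean combination of cosets of the abstract group $K=H\times G$.

The indicator of a coset is a coefficient of a quasi-regular representation, and coefficients of unitary representations form a unital algebra. Hence $1_\Gamma$ is such a coefficient, and $\Gamma$ is representable for the homomorphism from $K$ onto the trivial group. Apply Theorem 5.1 with $S=K$, and then Proposition 6.2(b). ∎

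## 8. Proof of Proposition B

(1) Let $G$ be amenable and let $\Lambda$ satisfy (1). For each finite $F\subseteq\Lambda$, Følner's condition gives a compact set $A$ of positive measure with $m(gA\cap A)\ge\frac12m(A)$ for all $g\in F$. So $|F|\le2\kappa$.

(2) Gerasimova, Gruber, Monod and Thom construct an infinite discrete group $G$ with property (T), and constants $c,\varepsilon>0$, such that every finite symmetric $F\subseteq G$ satisfies
$$\sup_{A}\frac1{|A|}\sum_{g\in F}|gA\cap A|\ \ge\ c\,|F|^{\varepsilon}.$$
The supremum is over non-empty finite sets. See [7, Theorem 1.6 and its proof]; in their notation the left side is $e(G,F)|F|$, by [7, Proposition 4.2].

If $\Lambda$ is an L-set, then so is $\Lambda\cup\Lambda^{-1}$. The displayed inequality bounds the size of its finite symmetric subsets, so $\Lambda$ is finite.

(3) We adapt the constructions of torsion groups due to Osin [12] and Schlage-Puchta [16]. Compare also [7, Theorem 1.3].

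Enumerate the free group on $x_1,x_2,\dots$ as $w_1,w_2,\dots$, and put
$$G_0=\langle x_1,x_2,\dots\mid w_j^{2^j},\ j\ge1\rangle .$$
Let $G$ be the quotient of $G_0$ by the intersection of its normal subgroups of $2$-power index. Then $G$ is a countable torsion group. Let $g_n$ be the image of $x_n$, and form the Cayley multigraph with an edge from $a$ to $ag_n$ for each pair $(a,n)$.

Let $A\subseteq G$ be finite, and let $\mathcal E$ be a finite set of edges with both ends in $A$. We show that $|\mathcal E|\le2|A|$. Choose a finite $2$-group quotient $Q=G_0/N$ into which $A$ injects, and regard $\mathcal E$ as a set of edges in the Cayley multigraph of $Q$. That multigraph is the $1$-skeleton of the cover of the presentation complex corresponding to $N$. Let $\mathcal B$ be the space of mod $2$ boundaries of $2$-chains in this cover.

If $w_j$ has order less than $2^j$ in $Q$, every cell for $w_j^{2^j}$ has zero boundary mod $2$. Otherwise, the boundary of the cell based at $a$ depends only on the coset $a\langle w_j\rangle$. Hence
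$$\dim\mathcal B\le\sum_{j\ge1}2^{-j}|Q|=|Q| .$$
So there is a set $\mathcal T$ of at most $|Q|$ edges which meets the support of every non-zero element of $\mathcal B$. Since $\mathcal B$ is $Q$-invariant, each translate $a\mathcal T$ has the same property.

Every cycle in $\mathcal E$ belongs to $\mathcal B$. Indeed, its label is an element of $N$ which is trivial in $G$. If its class in $H_1(N;\mathbb Z/2)$ were non-zero, the label would lie outside some index-two subgroup of $N$. The normal core of that subgroup has $2$-power index in $G_0$, contradicting triviality in $G$.

Thus $\mathcal E\setminus a\mathcal T$ is a forest for each $a\in Q$, and so has at most $|A|$ edges. Each edge of $\mathcal T$ has at most $|A|$ translates in $\mathcal E$. Averaging over $a\in Q$, we find $a$ with $|\mathcal E\cap a\mathcal T|\le|A|$. This proves $|\mathcal E|\le2|A|$.

Applying this bound to $A^{-1}$ gives $\sum_n|g_nA\cap A|\le2|A|$ for every finite $A\subseteq G$. By Lemma 2.1(b), $G$ is not L-finite. ∎
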